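\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\s}{\mathfrak s}
\newcommand{\z}{\mathfrak z}
\newcommand{\kk}{\mathfrak k}
\newcommand{\Lp}{\mathfrak L}
\newcommand{\LL}{\mathsf L}
\newcommand{\X}{\mathcal X}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}

\title{Singularities of Lax systems and logarithmic differentials}
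\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Izosimov proved that for integrable systems on $\mathfrak{gl}_n$-valued polynomials, a nodal spectral curve gives a non-degenerate fiber. We obtain necessary and sufficient conditions, for Lax systems with any semisimple Lie algebra, any finite reduction group and any coadjoint orbit. At points where the Lax matrix is generically regular semisimple, we compute the corank, decide non-degeneracy and find the Williamson type. We then prove that a compact connected real fiber is non-degenerate if and only if the variations of the eigenvalue differential have at most simple poles on the normalized spectral curve. As an application, we determine the non-degenerate singularities of every rank of the $n$-dimensional Euler--Manakov top, on every orbit.
\end{abstract}

\tableofcontents

\section{Introduction}

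A Lax equation with a spectral parameter comes with an algebraic curve, and one expects the singularities of the integrable system to be visible on this curve. The simplest singularities of integrable systems are the non-degenerate ones, which are products of elliptic, hyperbolic and focus-focus blocks. Izosimov~\cite{I} related them to nodes. He considered $\mathfrak{gl}_n$-valued polynomials whose leading coefficient is fixed and has simple spectrum. He proved that all points with a nodal spectral curve are non-degenerate, and computed their coranks and Williamson types.

Two problems were left open in~\cite{I}. First, nodality is only a sufficient condition, and a converse for fibers is stated there as a conjecture. Second, the theorem does not apply to systems on twisted loop algebras, which linearize on Prym varieties and include most of the mechanical examples. That case was deferred to a later paper which, to our knowledge, has not appeared. Nodality is in fact too strong a condition there: an ordinary point of any multiplicity can give a non-degenerate equilibrium (Example~\ref{ex:osc}).

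We find the conditions that replace it. The precise statements are Theorems~\ref{thm:point}, \ref{thm:type} and~\ref{thm:fiber}.

\begin{theorem}\label{thm:intro}
Consider a Lax system with a semisimple Lie algebra and a finite reduction group, on an arbitrary coadjoint orbit. At points that are admissible in the sense of Definition~\ref{def:adm}, the following holds.
\begin{enumerate}
\item The corank is the number of zeros of the Kirillov form as a function of the spectral parameter. A point is non-degenerate if and only if its essential roots span a space of this dimension. The action of the real structure on these roots gives the Williamson type.
\item Suppose that the system is complete and that the variations of the eigenvalue differential have at most simple poles on the normalized spectral curve. Then the fiber is non-degenerate.
\item For compact connected real fibers the converse is true. Such a fiber is non-degenerate as soon as one of its points of minimal rank is.
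\end{enumerate}
\end{theorem}

\begin{example}
The implication ``nodal curve $\Rightarrow$ non-degenerate fiber'' holds for twisted loop algebras, on every symplectic leaf on which the system is complete (Corollary~\ref{cor:nodal}). The conjecture of~\cite{I} holds for real fibers with a compact component, and the degenerate point can be taken real (Corollary~\ref{cor:conj}).
\end{example}

\begin{example}
For the Euler--Manakov top on any orbit in $\mathfrak{so}_n(\R)$, a component of a fiber is non-degenerate if and only if the spectral curve becomes nodal after its points over $\lambda=0$ are blown up (Theorem~\ref{thm:manakov}).
\end{example}

The closest earlier results, besides~\cite{I}, are the following. Bolsinov and Izosimov~\cite{BI} gave a pointwise criterion for bi-Hamiltonian systems on generic symplectic leaves, in terms of roots of a linearized Poisson pencil. Part~1 is similar in spirit, but needs neither a second bracket nor a generic leaf. Hitchin~\cite{H} found the non-degenerate points of the rank two Hitchin system by localizing the transverse symplectic space at the zeros of the Higgs field. Our Lemma~\ref{lem:lin} extends that computation, and also the description of linearized flows by centralizers in~\cite{I}. Equilibria of generalized rigid bodies were studied in~\cite{I2,I3,RT}, and singularities of the top on $\mathfrak{so}_4$ in~\cite{T}. We know of no earlier version of parts~2 and~3 for general Lax systems.

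The proof of part~2 compares the linearized flows with periods of the eigenvalue differential. For part~3 we show that a flow generated by a topologically nilpotent element is algebraic in time, and so has a zero on every compact invariant set. This uses the factorization method~\cite{RS}. It is modelled on the action of centralizers on affine Springer fibers~\cite{KL,N}, with compactness in place of projectivity.

We do not prove the converse for fibers without compact invariant subsets. We also do not classify degenerate singularities or treat Lax matrices that are nowhere regular semisimple.

\section{Main definitions}

\subsection{Non-degenerate singularities}

Let $\mathcal H$ be a space of Poisson commuting holomorphic functions on a symplectic manifold of dimension $2m$. At a given point, let $\X$ be the span of their Hamiltonian vector fields. The \emph{rank} of the point is $\dim\X$, and its \emph{corank} is $k=m-\dim\X$. The system is \emph{complete} if $k=0$ on a dense set. The linearizations of the fields that vanish at the point induce a commutative subalgebra $\D\subset\mathfrak{sp}(\X^\perp/\X)\simeq\mathfrak{sp}_{2k}$.

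\begin{definition}
The point is \emph{non-degenerate} if $\D$ is a Cartan subalgebra, that is, if it is diagonalizable and has dimension $k$. Points of corank zero count as non-degenerate.
\end{definition}

Quadratic forms that form a basis of a Cartan subalgebra are functionally independent. Hence $\mathcal H$ is complete near a non-degenerate point.

\begin{theorem}[\cite{V,Ito}; see {\cite[Section 2.1]{I}}]\label{thm:vey}
Near a non-degenerate point there are Darboux coordinates in which every $H\in\mathcal H$ is a holomorphic function of $f=(p_1q_1,\dots,p_kq_k,p_{k+1},\dots,p_m)$. Moreover, some $m$ elements of $\mathcal H$ have non-zero Jacobian with respect to $f$ at $f=0$.
\end{theorem}

For a real system, the eigenvalues of a generic real element of $\D$ form $k_e$ imaginary pairs, $k_h$ real pairs and $k_f$ complex quadruples. The triple $(k_e,k_h,k_f)$ is the \emph{Williamson type}. It counts elliptic, hyperbolic and focus-focus components.

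\subsection{Lax systems with a reduction group}\label{sec:lax}

We use the $r$-matrix construction~\cite{RS} with a reduction group~\cite{Mi}, in the geometric form that goes back to Cherednik (see~\cite{BG}).

Let $\g$ be a complex semisimple Lie algebra of rank $r$, with Killing form $(\,,)$ and adjoint group $G$. Let $\Gamma$ be a finite group acting on $\g$ by automorphisms and acting faithfully on a compact connected Riemann surface $\Sigma$. Put $X=\Sigma/\Gamma$. For each $y\in\Sigma$ fix a subalgebra $\q_y\subset\g^{\Gamma_y}$ which is the Lie algebra of a connected algebraic group $Q_y\subset G$. We require that $\q_{\gamma y}=\gamma\q_y$, and that $\q_y=\g$ for almost all $y$.

Let $\Lp$ and $\Omega$ be the spaces of $\Gamma$-equivariant meromorphic $\g$-valued functions and $1$-forms on $\Sigma$. For $x\in X$, choose a point $y$ over $x$ and a local coordinate $\zeta$ on $X$ centered at $x$. Let $\Lp_x$ and $\Omega_x$ be the corresponding spaces of $\Gamma_y$-equivariant germs at $y$. For $u\in\Lp_x$ and $\xi\in\Omega_x$, the form $(u,\xi)$ descends to $X$. Put
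\[
\langle u,\xi\rangle_x=\Res_x(u,\xi),\qquad
\p_x=\{u\in\Lp_x\mid u\text{ is holomorphic and }u(y)\in\q_y\}.
\]
The annihilator $\p_x^\perp\subset\Omega_x$ consists of the forms with at most a simple pole at $y$ and residue orthogonal to $\q_y$. We assume the \emph{Mittag-Leffler condition}:
\begin{equation}\label{ML}
\text{the natural map }\ \Lp\to\bigoplus\nolimits_x\Lp_x/\p_x\ \text{ is surjective.}
\end{equation}
Its kernel is the algebra of constants $\kk=\g^\Gamma\cap\bigcap_y\q_y$.

The Lie algebra $\p=\prod_x\p_x$ acts on $\p^*=\bigoplus_x\Omega_x/\p_x^\perp$ with finite-dimensional orbits. By Serre duality and~\eqref{ML}, taking principal parts identifies $\Omega$ with the annihilator of $\kk$ in $\p^*$. Fix an orbit $\mathcal O$ and put $Z=\mathcal O\cap\Omega$. This is the zero level of the moment map of $\kk$, and its points are the \emph{Lax matrices}.

\begin{definition}\label{def:adm}
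A point $L\in Z$ is \emph{admissible} if $L$ is regular semisimple at a generic point of $\Sigma$ and commutes with no non-zero element of $\kk$.
\end{definition}

Near an admissible point $Z$ is smooth, and its local quotient by $\kk$ is symplectic. This quotient is our phase space. If $\kk=0$, it is just $\mathcal O$. We have
\begin{equation}\label{tangent}
T_LZ=\{\xi\in\Omega\mid \xi\in\p_x^\perp+[\p_x,L]\text{ for all }x\}.
\end{equation}
The symplectic pairing of $\xi$ with the vector generated by $u\in\p$ is $\sum_x\langle u_x,\xi\rangle_x$. We write $\h$ and $\h_x$ for the centralizers of $L$ in $\Lp$ and $\Lp_x$, and put $\z_x=\h_x\cap\p_x$.

The algebra $\Lp$ is a form of $\g$ over the field $\C(X)$. By the theorems of Chevalley and Kostant~\cite{Ko}, its invariant polynomials have homogeneous generators $I_1,\dots,I_r$ whose gradients at a regular element form a basis of its centralizer. The map $\chi(L)=(I_1(L),\dots,I_r(L))$ sends $Z$ to a finite-dimensional space $V$ of tuples of meromorphic differentials on $X$, of degrees $\deg I_j$. A \emph{fiber} is a level set of $\chi$. The \emph{Hamiltonians} are the functions $H=\ell\circ\chi$ with $\ell\in V^*$.

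Every Hamiltonian has the form $H=\sum_{x,j}\Res_x\psi_{x,j}I_j(L)$ with finitely many meromorphic germs $\psi_{x,j}$. Then
\begin{equation}\label{dH}
dH(\xi)=\sum\nolimits_x\langle Y_x,\xi\rangle_x,\qquad Y_x=Y_x(L)=\sum\nolimits_j\psi_{x,j}\nabla I_j(L)\in\h_x .
\end{equation}
At an admissible point, every finitely supported family $Y_x\in\h_x$ arises in this way. Fix a linear right inverse of the map~\eqref{ML}. It gives $A=A(L)\in\Lp$ such that $u_x=Y_x-A\in\p_x$ for all $x$. By the residue theorem, $dH(\xi)=\sum_x\langle u_x,\xi\rangle_x$. Hence the Hamiltonian flow of $H$ is induced by the \emph{Lax flow}
\begin{equation}\label{lax}
\dot L=[u_x,L]=[L,A]
\end{equation}
on $Z$. We also allow a constant element of $\kk$ to be added to $A$. These flows preserve $\chi$, so the Hamiltonians commute.

\begin{example}[Twisted loop algebras]\label{ex:loop}
Let $\Sigma=\C P^1$, with a cyclic group $\Gamma$ acting by rotations. Let $\q_\infty=0$, and $\q_y=\g^{\Gamma_y}$ for $y\ne\infty$. Then~\eqref{ML} holds and $\kk=0$. Write
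\[
L=\LL(\lambda)\,\frac{d\lambda}{\varphi(\lambda)},
\]
where $\varphi$ is a scalar polynomial and $\LL$ is a $\g$-valued polynomial of degree $d\ge\deg\varphi$ with leading coefficient $J$. Different $\varphi$ give the standard compatible linear brackets, and the orbits are their symplectic leaves. If $J$ is regular semisimple, then all points are admissible. The systems of~\cite{I} are obtained for $\Gamma=1$, $\varphi=1$ and $\g=\mathfrak{sl}_n$. (The trace is constant on leaves, so there is no loss in passing from $\mathfrak{gl}_n$ to $\mathfrak{sl}_n$.)
\end{example}

\begin{example}
Enlarging $\q_\infty$ to the centralizer of $J$ in $\g^\Gamma$ gives reduced systems, such as those of Beauville~\cite{Be} and the Kovalevskaya top~\cite{BRS}. An elliptic curve $\Sigma$ with $\Gamma=(\mathbb Z/n)^2$ and $\g=\mathfrak{sl}_n$ gives the elliptic Gaudin models.
\end{example}

\subsection{Real forms}

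A \emph{real structure} $\tau$ consists of an antiholomorphic involution of $\Sigma$ and an antilinear involutive automorphism of $\g$. We require that their joint action on $\Sigma\times\g$ normalizes $\Gamma$, and that $\tau\q_y=\q_{\tau y}$. Then $\tau$ acts antilinearly on $\Lp$ and $\Omega$, and maps $\Lp_x$ to $\Lp_{\tau x}$. We choose the $I_j$ and the right inverse of~\eqref{ML} to commute with $\tau$. Objects fixed by $\tau$ are called \emph{real}. The real Hamiltonians on the real points form a real system, whose complexification is the system above. So rank and non-degeneracy are the same for both.

\section{Main results}

\subsection{Rank and non-degeneracy of singular points}

Let $L$ be admissible. The \emph{Kirillov form} $([u,v],L)/d\zeta$ is a skew form on the free $\C\{\zeta\}$-module $\p_x$, with meromorphic values and with kernel $\z_x$. In a suitable basis of $\p_x/\z_x$ it is a direct sum of blocks
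$\zeta^{e_i}\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ with $e_i\in\mathbb Z$. Its \emph{number of zeros} at $x$ is
\[
k_x=\sum\nolimits_i\max(e_i,0).
\]
Consider also the $\z_x$-module
\[
N_x=\big(\p_x^\perp\cap[\Lp_x,L]\big)\big/\big(\p_x^\perp\cap[\p_x,L]\big).
\]
We shall see that $\dim N_x=2k_x$.

By eigenvalues of $u\in\h_x$ we mean those of $\ad u$. They are multivalued functions near $y$. Let $\s_x\subset\z_x$ be the subspace of elements with constant eigenvalues. It has dimension at most $r$, and it acts diagonalizably on $\p_x$, $\Omega_x$ and $N_x$.

\begin{definition}
The \emph{essential roots} of $L$ at $x$ are the non-zero weights of $\s_x$ in $N_x$. We write $\rho_x$ for the dimension of their span.
\end{definition}

\begin{theorem}\label{thm:point}
Let $L$ be an admissible point.
\begin{enumerate}
\item The corank of $L$ equals $\sum_xk_x$.
\item One has $\rho_x\le k_x$, and $L$ is non-degenerate if and only if $\rho_x=k_x$ for all $x$.
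\end{enumerate}
\end{theorem}

The equality $\rho_x=k_x$ means that the weights of $N_x$ are $\pm\alpha_1,\dots,\pm\alpha_{k_x}$ with linearly independent $\alpha_i$.

\subsection{Williamson types}

If $L$ is real, then $\tau$ permutes the essential roots by the rule $(\tau\alpha)(s)=\overline{\alpha(\tau s)}$.

\begin{theorem}\label{thm:type}
Let $L$ be a real admissible non-degenerate point. Then $k_e$ is the number of pairs $\pm\alpha$ of essential roots with $\tau\alpha=-\alpha$, and $k_h$ is the number of pairs with $\tau\alpha=\alpha$. The remaining essential roots form $k_f$ quadruples $\pm\alpha,\pm\tau\alpha$.
\end{theorem}

\subsection{Non-degenerate fibers}

Let $L$ be admissible and put $a=\chi(L)$. The eigenvalues of $L$ are meromorphic differentials on a finite cover of $\Sigma$, the normalized spectral curve. For $v\in V$ there is a unique $\nu_v\in\Omega$ such that
\[
[\nu_v,L]=0,\qquad dI_j(L)\,\nu_v=v_j\quad(j=1,\dots,r).
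\]
Its eigenvalues are the variations of the eigenvalues of $L$ when $a$ moves in the direction $v$. They depend only on $a$ and $v$. In the notation of~\eqref{dH},
\begin{equation}\label{ellv}
\ell(v)=\sum\nolimits_x\langle Y_x,\nu_v\rangle_x .
\end{equation}

\begin{definition}
The vector $v$ is \emph{logarithmic} if the eigenvalues of $\nu_v$ have at most simple poles on the normalized spectral curve.
\end{definition}

Let $\T_L\subset V$ be the tangent space to the family of spectral curves that occur near $L$. Precisely, it is the common kernel of the differentials $df(a)$, where $f$ runs over the holomorphic germs at $a$ such that $f\circ\chi$ vanishes identically near $L$. By the identity theorem, $\T_L$ is constant on connected sets of admissible points of a fiber. If the system is complete and $\chi(Z)$ lies in a submanifold $B$ of half the dimension of the phase space, then $\T_L=T_aB$.

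\begin{theorem}\label{thm:fiber}
\leavevmode
\begin{enumerate}
\item Suppose that the system is complete near an admissible point $L$, and that all vectors in $\T_L$ are logarithmic. Then $L$ is non-degenerate. So is every point in its connected component of the admissible part of the complex fiber.
\item Let $F$ be a non-empty compact connected set of real admissible points of one fiber, invariant under all real Lax flows. Then the following are equivalent:
\begin{enumerate}
\item some point of minimal rank in $F$ is non-degenerate;
\item all points of $F$ are non-degenerate;
\item the system is complete near $F$, and all vectors in $\T_L$, $L\in F$, are logarithmic.
\end{enumerate}
\end{enumerate}
\end{theorem}

The set $F$ may be a compact component of a real fiber. It may also be a single compact orbit in a non-compact fiber. In particular, one non-degenerate compact orbit forces non-degeneracy of the whole complex component containing it.

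\section{Main technical lemmas}

Throughout this section $L$ is admissible.

\subsection{Linearized flows}

\begin{lemma}\label{lem:lin}
\leavevmode
\begin{enumerate}
\item Taking germs gives an isomorphism $\X^\perp/\X\simeq\bigoplus_xN_x$, and $\dim N_x=2k_x$.
\item A Hamiltonian is critical at $L$ if and only if there is $A\in\h$ such that $u_x=Y_x-A\in\z_x$ for all $x$. Its linearized flow acts on $N_x$ as $\ad u_x$. The algebra $\D$ is the image of $\bigoplus_x\z_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
We identify $\X$ and $\X^\perp$ with their preimages in $T_LZ$. Since $L$ is regular semisimple over $\C(X)$, the space $[\Lp_x,L]$ is the annihilator of $\h_x$, and similarly for $[\Lp,L]$ and $\h$. Put $E_x=\p_x^\perp+[\p_x,L]$. Formulas \eqref{tangent}--\eqref{lax} give
\begin{align*}
\X^\perp&=\{[L,A]\mid A\in\Lp,\ [L,A]\in E_x\text{ for all }x\},\\
\X&=\{[L,A]\mid A\in\Lp,\ A\in\p_x+\h_x\text{ for all }x\}.
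\end{align*}
We have $N_x=(E_x\cap[\Lp_x,L])/[\p_x,L]$. This is zero for almost all $x$, because $L$ is holomorphic and regular at almost all points. So taking germs defines a map $\X^\perp\to\bigoplus N_x$, and its kernel is $\X$. To prove surjectivity, take elements $[L,b_x]\in E_x$ with almost all $b_x$ zero. By~\eqref{ML} there is $A\in\Lp$ with $A-b_x\in\p_x$ for all $x$. Then $[L,A]$ lies in $\X^\perp$ and has the prescribed classes.

Identify $[\Lp_x,L]$ with the dual of $\Lp_x/\h_x$. Then $\p_x^\perp\cap[\Lp_x,L]$ is the lattice dual to $\p_x/\z_x$. In the dual basis, $[\p_x,L]$ is spanned by the basis vectors multiplied by the $\zeta^{e_i}$. Hence
\[
N_x\simeq\bigoplus\nolimits_{e_i>0}\big(\C\{\zeta\}/\zeta^{e_i}\big)^2 ,
\]
which proves the first statement.

A Hamiltonian is critical at $L$ if and only if $[L,A]\in[L,\kk]$. After subtracting a constant element of $\kk$ from $A$, this says that $A\in\h$, and then $u_x\in\z_x$. At nearby points $L'$, the germ of the vector field~\eqref{lax} at $x$ is $[u_x(L'),L']$ with $u_x(L')\in\p_x$. Its derivative along $\xi$ is $[u_x,\xi]+[\delta u_x,L]$, and the last term lies in $[\p_x,L]$. So the linearization acts on $N_x$ as $\ad u_x$. Finally, any finitely supported family $u_x\in\z_x$ is obtained by taking $Y_x=u_x$ and $A=0$.
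\end{proof}

Let $\h_x^+\subset\h_x$ be the subspace of elements whose eigenvalues tend to zero at $y$.

\begin{lemma}\label{lem:jordan}
\leavevmode
\begin{enumerate}
\item One has $\z_x=\s_x\oplus(\z_x\cap\h_x^+)$, and the second summand acts nilpotently on $N_x$.
\item A vector $v\in V$ is logarithmic if and only if $\langle\h_x^+,\nu_v\rangle_x=0$ for all $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u\in\z_x$. For each eigenvalue $c$ of $\ad u(y)$, let $\Pi_c$ be the spectral projector of $\ad u$ for the eigenvalues that tend to $c$. These projectors are holomorphic near $y$, and their images form a grading of $\g$. So $\sum_c c\,\Pi_c$ is a derivation, and equals $\ad s$ for a holomorphic equivariant $s$ commuting with $L$. The value $s(y)$ is the semisimple part of $u(y)$. It lies in $\q_y$ because $\q_y$ is algebraic. Thus $s\in\s_x$ and $u-s\in\h_x^+$. The sum is direct since elements of $\h_x$ are semisimple. If $u\in\z_x\cap\h_x^+$, then $\ad u(y)$ is nilpotent, so high powers of $\ad u$ are divisible by any given power of $\zeta$. Hence they vanish on $N_x$.

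For the second statement put $w=\zeta\nu_v/d\zeta\in\h_x$. The form $d\zeta/\zeta$ has a simple pole on any finite cover. So the eigenvalues of $\nu_v$ have at most simple poles over $x$ if and only if those of $w$ are bounded. If they are bounded, then $(Y,w)$ vanishes at $x$ for all $Y\in\h_x^+$, and $\langle Y,\nu_v\rangle_x=0$.

Suppose they are unbounded. Adjoin a root of $\zeta$ over which $\h_x$ splits. Then $w$ becomes a function with a pole, with values in a fixed Cartan subalgebra. So there is a function $Y$ with values in this subalgebra which vanishes at the origin and satisfies $(Y,w)=1$. Averaging $Y$ over the Galois group gives an element of $\h_x^+$ with $\langle Y,\nu_v\rangle_x=1$.
\end{proof}

\subsection{Periods of the eigenvalue differential}

\begin{lemma}\label{lem:period}
If $s\in\s_x$ acts trivially on $N_x$, then $\langle s,\nu_v\rangle_x=0$ for all $v\in\T_L$.
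\end{lemma}

\begin{proof}
\emph{Step 1. A period.} Take a small circle around $x$. The invariants $I_j$ are local coordinates on a Cartan subalgebra at its regular points. So for $b\in V$ close to $a$ there is a unique form $L_b$, holomorphic near the circle and close to $L$, such that $[L_b,L]=0$ and $\chi(L_b)=b$. The function
\[
P(b)=\frac1{2\pi i}\oint(s,L_b)
\]
is holomorphic near $a$. The Taylor coefficients of $L_b$ in $b-a$ are found by formal inversion. They lie in $\h_x\,d\zeta$ and, if the circle is small, have no poles inside it except over $x$. Thus the Taylor series of $P$ is $\langle s,L_b\rangle_x$, computed termwise. In particular $dP(a)v=\langle s,\nu_v\rangle_x$. By the definition of $\T_L$, it suffices to show that $P\circ\chi$ is constant near $L$.

\emph{Step 2. Conjugation into the centralizer of $s$.} Let $w$ be local coordinates on $Z$ centered at $L$. Regard the corresponding Lax matrix $L(w)$ as a formal series in $w$ with coefficients in $\Omega_x$. We conjugate it by operators $\exp\ad u(w)$, where $u(w)\in\Lp_x[[w]]$ and $u(0)=0$. Its principal part lies in the coadjoint orbit of $L$. Hence $L(w)$ is conjugate to $L+\xi(w)$, where $\xi(w)\in\p_x^\perp[[w]]$ and $\xi(0)=0$.

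Write $\xi=\xi^0+\xi'$ according to the kernel and the image of $\ad s$. The coefficients of $\xi'$ lie in $\p_x^\perp$ and are orthogonal to $\h_x$, so they define classes in $N_x$. These classes lie in the image of $\ad s$, and hence vanish. Therefore the term of lowest degree in $\xi'$ equals $[L,u]$, where $u$ is a homogeneous polynomial in $w$ with coefficients in $\p_x$. Conjugation by $\exp\ad u$ removes this term. It preserves $L+\p_x^\perp[[w]]$, since $[u,L]$ has coefficients in $\p_x^\perp$ and $[\p_x,\p_x^\perp]\subset\p_x^\perp$. By induction on the degree we may assume that $[s,\xi]=0$.

\emph{Step 3. Conjugation into $\h_x$.} Let $\mathfrak m$ be the centralizer of $s$ in $\Lp_x$. Then $\mathfrak m\,d\zeta=\h_x\,d\zeta\oplus[\mathfrak m,L]$. A second induction on the degree conjugates $L+\xi$, by exponentials of elements of $\mathfrak m[[w]]$, to a series with coefficients in $\h_x\,d\zeta$. This series has invariants $\chi(L(w))$, so it equals $L_{\chi(L(w))}$. The conjugations of this step fix $s$. Consequently
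\[
P(\chi(L(w)))=\langle s,L+\xi(w)\rangle_x=\langle s,L\rangle_x ,
\]
where the last equality holds because $s\in\p_x$.
\end{proof}

\subsection{Unipotent flows on compact invariant sets}

\begin{lemma}\label{lem:compact}
Let $F$ be as in Theorem~\ref{thm:fiber}(2), and let $L$ have minimal rank in $F$. Then $\h_x^+\subset\p_x$ for all $x$.
\end{lemma}

\begin{proof}
The space $\bigoplus_x\h_x^+$ is spanned over $\C$ by its real elements. Let $Y=(Y_x)$ be one of them, and let $H$ be a real Hamiltonian with $Y_x(L)=Y_x$. Let $L(t)\in F$, $t\in\R$, be the solution of~\eqref{lax} with $L(0)=L$.

\emph{Step 1. Factorization.} Away from the support of $Y$, define a $G$-valued function $g(t)$ on $\Sigma$ by
\[
\dot g=-\ad A(L(t))\,g,\qquad g(0)=1 .
\]
It commutes with $\Gamma$ and $\tau$. We have $L(t)=g(t)L$, and hence $Y_x(L(t))=g(t)Y_x$. In a punctured neighborhood of $y$, the function $p_x(t)=g(t)\exp(t\ad Y_x)$ therefore satisfies
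\[
\dot p_x=\ad\big(Y_x(L(t))-A(L(t))\big)\,p_x,\qquad p_x(0)=1 .
\]
The expression in parentheses lies in $\p_x$. So $p_x(t)$ is holomorphic at $y$, with value in $Q_y$.

All non-leading coefficients of the characteristic polynomial of $\ad Y_x$ vanish at $y$. By the Cayley--Hamilton theorem, the order of $(\ad Y_x)^j$ at $y$ tends to $+\infty$ with $j$. Thus $\exp(t\ad Y_x)$ is meromorphic, the order of its pole is bounded independently of $t$, and each of its Laurent coefficients is a polynomial in $t$. It follows that all $g(t)$ lie in one finite-dimensional space $W$ of meromorphic $\mathrm{End}\,\g$-valued functions on $\Sigma$.

\emph{Step 2. The trajectory is semialgebraic modulo $\kk$.} Let $S\subset\R\times W$ be the set of pairs $(t,g)$ with the following properties: $g$ is $G$-valued, it commutes with $\Gamma$ and $\tau$, and for every $x$ the germ $g\exp(t\ad Y_x)$ is holomorphic at $y$ with value in $Q_y$. By Step~1, $S$ is a real algebraic set containing all pairs $(t,g(t))$. If $(t,g)\in S$, then $g\,g(t)^{-1}$ is holomorphic on $\Sigma$ and hence constant. It belongs to the group $K$ of elements of $\bigcap_yQ_y$ that commute with $\Gamma$ and $\tau$. The Lie algebra of $K$ is the real part of $\kk$, so its identity component $K^0$ preserves $F$.

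We use three standard facts~\cite{vdD}. A semialgebraic surjection has a semialgebraic section. A semialgebraic function of $t\in\R$ is $C^1$ for large $t$. If it is also bounded, then it converges as $t\to\infty$ and its derivative tends to zero.

Choose a semialgebraic section $g_1(t)=\kappa(t)g(t)$ of the projection $S\to\R$. After multiplying it by a constant element of $K$, we may assume that $\kappa(t)\in K^0$ for large $t$. Then
\[
L_1(t)=g_1(t)L=\kappa(t)L(t)
\]
is a semialgebraic curve in the compact set $F$. So $L_1(t)\to L_\infty\in F$ and $\dot L_1(t)\to0$.

\emph{Step 3. The Hamiltonian $H$ is critical at $L$.} Since $H$ is $K^0$-invariant,
\[
\dot L_1\in[L_1,A(L_1)]+[\kk,L_1].
\]
The action of $\kk$ is locally free at $L_\infty$, so in the limit $[L_\infty,A(L_\infty)]\in[\kk,L_\infty]$. Thus $H$ is critical at $L_\infty$.

The Lax flows and the group $K^0$ preserve all Hamiltonians. So every Hamiltonian that is critical at $L$ is critical at each $L_1(t)$, and therefore at $L_\infty$. Since the rank of $L$ is minimal, the points $L$ and $L_\infty$ have the same critical Hamiltonians. Hence $H$ is critical at $L$.

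\emph{Step 4. Conclusion.} By Lemmas~\ref{lem:lin} and~\ref{lem:jordan}, there is $A\in\h$ such that $Y_x-A=s_x+n_x$ for all $x$, with $s_x\in\s_x$ and $n_x\in\z_x\cap\h_x^+$. So the eigenvalues of $A$ are bounded near every point of $\Sigma$, and hence constant. The element $A+s_x=Y_x-n_x$ then has constant eigenvalues that tend to zero, so it vanishes. Thus $Y_x=n_x\in\p_x$.
\end{proof}

\section{Proofs of the main theorems}

\subsection{Rank and non-degeneracy: proof of Theorem~\ref{thm:point}}

By Lemma~\ref{lem:lin}, the corank is $k=\frac12\sum\dim N_x=\sum k_x$. The algebra $\s_x$ acts symplectically on $\bigoplus N_{x'}$, and trivially on the summands with $x'\ne x$. So its non-zero weights in $N_x$ come in opposite pairs, and $\rho_x\le k_x$.

The image $\D'\subset\D$ of $\bigoplus\s_x$ is diagonalizable and has dimension $\sum\rho_x$. If $\rho_x=k_x$ for all $x$, then $\D'$ is a Cartan subalgebra. It is then maximal commutative, so $\D=\D'$. Conversely, suppose that $\D$ is a Cartan subalgebra. It has no non-zero nilpotent elements, so $\D=\D'$ by Lemma~\ref{lem:jordan}(1). Hence $\sum\rho_x=\sum k_x$, and $\rho_x=k_x$ for all $x$. \qed

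\subsection{Williamson types: proof of Theorem~\ref{thm:type}}

By the preceding proof, the real elements of $\D$ are the images of the $\tau$-fixed elements $s\in\bigoplus\s_x$. The eigenvalues of such an image are the numbers $\alpha(s)$, where $\alpha$ runs over the essential roots, and $\overline{\alpha(s)}=(\tau\alpha)(s)$. So $\alpha$ takes imaginary values if $\tau\alpha=-\alpha$, and real values if $\tau\alpha=\alpha$. In the remaining case $\alpha$ and $\tau\alpha$ are linearly independent, and for generic $s$ they give a complex quadruple. \qed

\subsection{Non-degenerate fibers: proof of Theorem~\ref{thm:fiber}}

\emph{Part 1.} Let the phase space have dimension $2m$, and let $L$ have corank $k$. The space $\T_L$ is the Zariski tangent space of the smallest analytic germ that contains the image under $\chi$ of the germ $(Z,L)$. By completeness this germ has dimension at least $m$, so $\dim\T_L\ge m$. The image of $d\chi(L)$ lies in $\T_L$ and has dimension $m-k$. Hence its annihilator $\mathcal K\subset\T_L^*$ has dimension at least $k$.

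Define a map
\[
\pi\colon\prod\nolimits_x\s_x\to\T_L^*,\qquad \pi(s)(v)=\sum\nolimits_x\langle s_x,\nu_v\rangle_x .
\]
Only finitely many $x$ contribute, since the poles of the forms $\nu_v$ lie in a fixed finite set. By Lemma~\ref{lem:period}, the rank of $\pi$ is at most $\sum\rho_x$.

We claim that the image of $\pi$ contains $\mathcal K$. An element of $\mathcal K$ is the restriction of some $\ell\in V^*$ such that $\ell\circ\chi$ is critical at $L$. By Lemmas~\ref{lem:lin} and~\ref{lem:jordan}(1),
\[
Y_x=A+s_x+n_x,\qquad A\in\h,\quad s_x\in\s_x,\quad n_x\in\h_x^+ .
\]
Substitute this in~\eqref{ellv} with $v\in\T_L$. The terms with $A$ add up to zero by the residue theorem. The terms with $n_x$ vanish by Lemma~\ref{lem:jordan}(2), because $v$ is logarithmic. So $\ell(v)=\pi(s)(v)$, which proves the claim.

Therefore $\sum\rho_x\ge k$, and $L$ is non-degenerate by Theorem~\ref{thm:point}. By analyticity, both hypotheses persist along a connected set of admissible points of the fiber.

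\emph{Part 2.} The implication (c)$\Rightarrow$(b) is Part~1, and (b)$\Rightarrow$(a) is clear. Assume (a), and let $L$ be a non-degenerate point of minimal rank in $F$. The system is complete near $L$, and hence near $F$. By Theorem~\ref{thm:vey}, near $L$ we have $\chi=\Phi\circ f$, where $\Phi\colon(\C^m,0)\to V$ is an immersion. So $\T_L$ lies in the image of $d\Phi(0)$.

Let $Y\in\h_x^+$, and let $H=\ell\circ\chi$ be a Hamiltonian with $Y_x=Y$ and $Y_{x'}=0$ for $x'\neq x$. By Lemma~\ref{lem:compact}, $Y\in\z_x$. So $H$ is critical at $L$, and its linearized flow is a nilpotent element of $\D$. Since $\D$ is a Cartan subalgebra, this element is zero. In the coordinates of Theorem~\ref{thm:vey}, the first fact says that $\ell\circ\Phi$ has no linear terms in $p_{k+1},\dots,p_m$. The second says that it has no linear terms in $p_1q_1,\dots,p_kq_k$. Thus $\ell\circ d\Phi(0)=0$, and~\eqref{ellv} gives
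\[
\langle Y,\nu_v\rangle_x=\ell(v)=0\qquad\text{for all }v\in\T_L .
\]
By Lemma~\ref{lem:jordan}(2), all these $v$ are logarithmic. \qed

\section{Examples}

\subsection{Matrix polynomials and twisted loop algebras}

We return to Example~\ref{ex:loop} with $J$ regular semisimple. Then $N_\infty=0$. Indeed, put $z=1/\lambda$ and write $L=\Lambda\,dz/z^e$, where $e\ge2$ and $\Lambda(0)$ is regular. An element of $\p_\infty^\perp\cap[\Lp_\infty,L]$ has the form $\eta\,dz/z$ with $\eta$ holomorphic. By regularity $\eta=[u,\Lambda]$ with $u$ holomorphic. So the element equals $[z^{e-1}u,L]$, and averaging over $\Gamma$ shows that it lies in $[\p_\infty,L]$.

For $\g\subset\mathfrak{sl}_n$, let $C$ be the plane curve $\det(\LL(\lambda)-\mu)=0$. As in~\cite{I}, a point of $C$ is called \emph{essential} if $\dim\ker(\LL(\lambda)-\mu)\ge2$.

\begin{lemma}\label{lem:gl}
Let $\g=\mathfrak{sl}_n$, and let $y\ne\infty$ satisfy $\Gamma_y=1$ and $\varphi(y)\ne0$.
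\begin{enumerate}
\item One has $\rho_x=k_x$ if and only if all essential points over $y$ are nodes. In this case each of them gives one pair of essential roots $\pm(\eps_1-\eps_2)$, where $\eps_i(s)$ is the eigenvalue of the matrix $s$ on the $i$-th branch.
\item If $\h_x^+\subset\p_x$, then every singular point over $y$ that is not a node is essential.
\end{enumerate}
\end{lemma}

\begin{proof}
We may work in $\mathfrak{gl}_n$. Here $N_x$ is the torsion of the cokernel of $\ad\LL$ on holomorphic matrices. Spectral projectors split $\LL$ into blocks, one for each point of $C$ over $y$, and $\ad\LL$ is invertible off these blocks. So we may assume that there is only one such point $P$. Then $N_x=0$ if and only if $\LL(y)$ is regular, that is, if $P$ is not essential.

Let $P$ be essential. The algebra $\s_x$ is spanned by the minimal holomorphic idempotents commuting with $\LL$. They split $\LL$ into blocks with spectral curves $C_1,\dots,C_q$. The determinant of $\ad\LL$ on the $(i,j)$ block is a resultant, and vanishes to the order $C_i\cdot C_j\ge1$. Hence
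\[
\rho_x=q-1,\qquad k_x\ge\sum\nolimits_{i<j}C_i\cdot C_j,\qquad k_x>0 .
\]
So $\rho_x=k_x$ forces $q=2$ and $C_1\cdot C_2=1$, and $P$ is a node.

Conversely, let $P$ be an essential node. Holomorphic vectors form a torsion-free module of rank one over the local ring of $C$ at $P$, with $\mu$ acting as $\LL$. At a node, such a module is either free or the sum of the local rings of the two branches~\cite{Se}. It is not free, since $P$ is essential. So $\LL$ splits into two regular blocks, and $\rho_x=k_x=1$.

Finally, suppose that $P$ is not essential. Then the module is free, and the holomorphic matrices commuting with $\LL$ form the local ring of $C$ at $P$. If $\h_x^+\subset\p_x$, this ring contains all functions on the normalization that vanish over $P$. Its embedding dimension then equals the number of branches. For a plane curve, this means that $P$ is smooth or a node.
\end{proof}

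Together with Theorems~\ref{thm:point} and~\ref{thm:type}, this recovers the results of~\cite{I}. Together with Lemma~\ref{lem:compact}, it gives the following case of the conjecture in~\cite[Section 3.1]{I}.

\begin{corollary}\label{cor:conj}
Suppose that the spectral curve of a real polynomial matrix system of~\cite{I} has a singular point that is not a node. Then every compact component of the corresponding real fiber contains a degenerate point.
\end{corollary}

Next we allow any $\g$, any twisting, any bracket and any leaf.

\begin{corollary}\label{cor:nodal}
In Example~\ref{ex:loop}, let $\g\subset\mathfrak{sl}_n$ and let $J$ have distinct eigenvalues. Suppose that the system is complete on the orbit. If $C$ is nodal, then all points of the fiber are non-degenerate.
\end{corollary}

\begin{proof}
Let $f=\det(\LL-\mu)$, and let $f'$ be the characteristic polynomial of another point $\LL'$ of the orbit. Near each root of $\varphi$, the matrix $\LL'$ is holomorphically conjugate to $\LL$ modulo $\varphi$. Near infinity it is conjugate to $\LL+O(\varphi/\lambda)$. Therefore
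\[
f'-f=\varphi\sum\nolimits_jh_j(\lambda)\mu^j,\qquad \deg h_j<d(n-1-j),
\]
with polynomials $h_j$. These conditions are linear, so the variation of $f$ along any $v\in\T_L$ has the same form $\varphi h$. The eigenvalues of the matrix $\nu_v$ are the branches of the differential
\[
-\frac{h\,d\lambda}{\partial_\mu f}.
\]
It is holomorphic at smooth points of $C$ and has at most simple poles over the nodes. At infinity $h=O(\lambda^{d(n-1)-1})$, while $\partial_\mu f$ has exact order $\lambda^{d(n-1)}$ because $J$ has distinct eigenvalues. So the poles at infinity are at most simple too, and Theorem~\ref{thm:fiber}(1) applies.
\end{proof}

\begin{example}\label{ex:osc}
Lemma~\ref{lem:gl} fails at fixed points of $\Gamma$. Let $\Gamma=\mathbb Z/2$ act on $\mathfrak{sl}_{n+1}$ by conjugation with $\mathrm{diag}(1,\dots,1,-1)$. Take $\varphi=1$ and
\[
\LL=\lambda J+\begin{pmatrix}0&p\\ q^T&0\end{pmatrix},\qquad p,q\in\C^n,
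\]
where $J$ is diagonal with distinct entries. The Hamiltonians are spanned by constants and the products $p_iq_i$. The origin is a non-degenerate point of corank $n$, with essential roots $\pm(\eps_i-\eps_{n+1})$. Its spectral curve consists of $n+1$ lines through one essential point.
\end{example}

\subsection{The Euler--Manakov top}

Let $J$ be a real traceless diagonal matrix with distinct entries, and let $M\in\mathfrak{so}_n(\R)$. The integrals of the top are the coefficients of $\det(M+\lambda J-\mu)$; see~\cite{Ma}. This is Example~\ref{ex:loop} with $\g=\mathfrak{sl}_n$ and
\[
L=(M+\lambda J)\,\frac{d\lambda}{\lambda}.
\]
The group $\Gamma=\mathbb Z/2$ acts by $\lambda\mapsto-\lambda$ and $u\mapsto-u^T$, and $\tau$ is complex conjugation. The orbits are the adjoint orbits in $\mathfrak{so}_n$, and the real fibers are compact.

Let $\hat C$ be the strict transform of $C$ after blowing up its points on the line $\lambda=0$. The involution $\sigma(\lambda,\mu)=(-\lambda,-\mu)$ and complex conjugation both lift to $\hat C$. Over $\lambda\ne0$ we keep the notion of an essential point. Over $\lambda=0$ we call every singular point of $\hat C$ essential.

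\begin{theorem}\label{thm:manakov}
On every orbit in $\mathfrak{so}_n(\R)$ the following holds.
\begin{enumerate}
\item A point $M$ is non-degenerate if and only if all essential points of $\hat C$ are nodes.
\item In this case, each orbit of essential nodes under $\sigma$ and conjugation gives one component of the singularity. The component is elliptic if $\lambda\in i\R$ or if the node is an isolated real point. It is hyperbolic if $\lambda\ne0$ and the node has two real branches. In all other cases it is focus-focus.
\item A connected component of a real fiber is non-degenerate if and only if $\hat C$ is nodal.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $N_\infty=0$, and Lemma~\ref{lem:gl} applies at all $\lambda\ne0,\infty$. So for the first statement it remains to consider $\lambda=0$.

For imaginary $\lambda$ the matrix $M+\lambda J$ is skew-Hermitian. By Rellich's theorem~\cite[Section II.6]{Ka}, near each point of $i\R$ we have
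\[
M+\lambda J=\sum\nolimits_i\mu_i(\lambda)\Pi_i(\lambda),
\]
with holomorphic $\mu_i$ and holomorphic rank one projectors $\Pi_i$ that are Hermitian on $i\R$. Near $\lambda=0$, the branches $\mu=\mu_i(\lambda)$ have smooth strict transforms, with intersection numbers
\[
m_{ij}=\max\big(\ord(\mu_i-\mu_j)-1,\,0\big).
\]
The involution $\sigma$ permutes them by $i\mapsto i'$, where $\mu_{i'}(\lambda)=-\mu_i(-\lambda)$ and $\Pi_{i'}(\lambda)=\Pi_i(-\lambda)^T$. The algebra $\s_0$ consists of the sums $\sum\eps_i\Pi_i$ with constants $\eps_{i'}=-\eps_i$.

Taking $\Gamma$-invariants is exact. So $N_0$ is the invariant part of the direct sum of blocks $\C\{\lambda\}/(\lambda^{m_{ij}})$, $i\ne j$, where the block $(i,j)$ has weight $\eps_i-\eps_j$. The generator of $\Gamma$ maps the block $(i,j)$ to the block $(j',i')$. If $j\ne i'$, these two blocks together contribute dimension $m_{ij}$. The block $(i,i')$ is generated by the invariant form $e(\lambda)e(-\lambda)^Td\lambda$, where $e$ is a non-vanishing eigenvector for $\mu_i$. It therefore contributes dimension $\lceil m_{ii'}/2\rceil$, with weight $2\eps_i$.

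Different $\sigma$-orbits of points of $\hat C$ involve disjoint sets of coordinates $\eps_i$, so the condition $\rho_0=k_0$ can be checked for each orbit separately. Let $P$ be a singular point of $\hat C$ over $\lambda=0$, and let $I$ be the set of branches through it.

If $\sigma P\ne P$, then the $\eps_i$ with $i\in I$ are independent, and the weights are $\eps_i-\eps_j$ with multiplicities $m_{ij}$. The condition holds exactly when $|I|=2$ and $m_{ij}=1$, that is, when $P$ is a node.

Now let $\sigma P=P$, and suppose that the condition holds. Two $\sigma$-fixed branches in $I$ would give a zero weight, so $I$ contains a pair $i\ne i'$. The weights $2\eps_j$ with $j\in I$ and $j\ne j'$ already span all $\eps_j$ with $j\in I$. So no further weight can occur, and $I=\{i,i'\}$ with $\lceil m_{ii'}/2\rceil=1$. The function $\mu_i-\mu_{i'}$ is even, so $m_{ii'}$ is odd and equals $1$. Thus $P$ is a node. Conversely, $\sigma$ interchanges the branches of any node that it fixes: for two fixed branches, $\mu_i-\mu_j$ is odd and $m_{ij}$ is even. Such a node gives just the weights $\pm2\eps_i$. This proves the first statement.

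For the second statement we use Theorem~\ref{thm:type}. Near a point of $i\R$, an element $s=\sum\eps_i\Pi_i$ of $\s_x$ satisfies
\[
(\tau s)(\lambda)=\overline{s(\bar\lambda)}=-s(-\bar\lambda)^*=-\sum\bar\eps_i\,\Pi_i(\lambda).
\]
So $\tau\alpha=-\alpha$ for all essential roots there, and the components are elliptic. Over a real $\lambda\ne0$, the involution $\tau$ permutes the $\eps_i$ as conjugation permutes the branches. It fixes $\eps_1-\eps_2$ at a node with real branches, and changes its sign at an isolated real node. At a non-real node it gives the root of another node. If $\lambda^2\notin\R$, then $\tau x\ne x$. The last two cases give focus-focus components.

If $\hat C$ is nodal, then the whole fiber is non-degenerate by the first statement. Otherwise, let $M$ have minimal rank in a given component. By Lemmas~\ref{lem:compact} and~\ref{lem:gl}(2), every singular point of $\hat C$ that is not a node is essential for $M$. Hence $M$ is degenerate.
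\end{proof}

For example, let $n=3$, and let $M$ be a rotation about the third axis with $M_{12}\ne0$. Then $C$ is the union of a conic and a line, which meet at the points with
\[
\lambda^2=-\frac{M_{12}^2}{(J_3-J_1)(J_3-J_2)} .
\]
These nodes are real exactly when $J_3$ lies between $J_1$ and $J_2$. Theorem~\ref{thm:manakov} thus gives Euler's result that the rotation about the middle axis is hyperbolic and the other two are elliptic.

\end{document}
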